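\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title{Reducible Brill--Noether Curves without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Larson on stable maps
$C \cup_\Gamma D \to \pp^r$, where $D$ lies in a hyperplane and $C$ is transverse to it.
The theorem, an ingredient in the proof of the Maximal Rank Conjecture,
gives numerical conditions under which such a map is a limit of curves of general moduli.

The original proof is a simultaneous induction on two systems of inequalities,
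and rests on interpolation theorems for normal bundles and on earlier results about reducible curves.
Ours uses one elementary modification of the restricted tangent bundle and two explicit degenerations.
It quotes only classical results, and proves a stronger statement.
\end{abstract}

\section{Introduction}

To learn about general curves in projective space from a reducible curve, one has to know that
the reducible curve is a limit of them.
In Larson's proof of the Maximal Rank Conjecture \cite{mrc}, the reducible curves
have one component in a hyperplane, and this knowledge comes from the main theorem of \cite{rbn2}.
The purpose of this paper is to prove that theorem directly.

We work in the Kontsevich space $\bar{M}_g(\pp^r, d)$ of stable maps. When
\[\rho(d, g, r) := (r + 1) d - rg - r(r + 1) = g - (r + 1)(g - d + r)\]
is nonnegative, this space has exactly one component whose general member is a nondegenerate map
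from a smooth curve of general moduli. The points of this component are called \emph{BN-curves}.
A stable map is \emph{interior} if only one component of the Kontsevich space contains it.

Fix a hyperplane $H \subset \pp^r$. We glue a BN-curve $C \to \pp^r$ of degree $d'$ and genus $g'$
to a BN-curve $D \to H$ of degree $d''$ and genus $g''$, along a set $\Gamma$ of $n$ points of $H$.
The result has degree $d = d' + d''$ and genus $g = g' + g'' + n - 1$. We abbreviate
\[\rho = \rho(d, g, r), \quad \rho' = \rho(d', g', r), \quad \rho'' = \rho(d'', g'', r - 1),
\quad s = \max(0, g'' - d'' + r - 1).\]

More precisely, let $\cC$ be the space of such BN-curves $C$ with $n$ distinct marked smooth points,
each isolated in the preimage of $H$. Let $\cD$ be the space of such BN-curves $D$ with $n$
distinct marked smooth points. Both spaces map to $H^n$, and we write $\cC_\Gamma$ and $\cD_\Gamma$
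for the fibers over $\Gamma$. Following \cite{rbn, rbn2}, we call $C$, $D$, and $\Gamma$ \emph{general}
if $\Gamma$ is general in $H^n$, and $C$ and $D$ are general in some components of $\cC_\Gamma$ and $\cD_\Gamma$.
Every choice of components is allowed.

\begin{thm}[Theorem~1.2 of \cite{rbn2}] \label{main}
Fix integers $d$, $g$, $d'$, $g'$, and $r \geq 1$, with $g'$, $\rho$, and $\rho'$ nonnegative.
Assume that the system
\begin{align}
(2r - 3) d' - (r - 2)^2 (g' - d' + n) - 2r^2 + 3r - 9 &\geq 0 \label{e} \\
g - g' - n + 1 &\geq 0 \label{f} \\
r(d - d') - (r - 1)(g - g') + (r - 1) n - r^2 + 1 &\geq 0 \label{g} \\
n - 1 &\geq 0 \label{h} \\
d' - n &\geq 0 \label{i} \\
r (d - d') - (r - 4)(g - g') - 2n - 2r + 2 &\geq 0 \label{j} \\
2n + d + g' - d' - g - r - 2 &\geq 0 \label{k}
\end{align}
has an integer solution, and take $n$ to be the least one.
Then for $C$, $D$, and $\Gamma$ general, $C \cup_\Gamma D \to \pp^r$ is an interior BN-curve.
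\end{thm}

We deduce this from the following statement, in which $n$ need not be minimal.

\begin{thm} \label{strong}
Let $r \geq 2$. Assume that $\rho \geq 0$ and $n > s$, and that
\[n \leq s + r + 2 \quad \text{or} \quad \rho'' < r.\]
Then for general $\Gamma \in H^n$, and all $C \in \cC_\Gamma$ and $D \in \cD_\Gamma$,
the map $C \cup_\Gamma D \to \pp^r$ is a BN-curve. It is interior if $C$ and $D$ are general.
\end{thm}

\begin{rem}
By \cite{ibe}, the inequalities \eqref{e} and \eqref{j} ensure that $\cC_\Gamma$ and $\cD_\Gamma$ are nonempty.
Neither theorem asserts this, and we will not need it.
The separate theorem of \cite{rbn2} on unions of two nondegenerate space curves is not considered here.
\end{rem}

The proof in \cite{rbn2} establishes Theorem~\ref{main} together with a variant, by induction on $n$.
The base case $n \leq r + 2$ is a theorem of \cite{rbn}, and the case $r = 2$ uses the irreducibility of the Severi variety.
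The inductive steps use three degenerations, which exist by the interpolation theorems of \cite{aly, ibe};
after each one, the inequalities and the minimality of $n$ are checked again.
None of these inputs is used below.

A nondegenerate map $f$ is a BN-curve as soon as $H^1(f^* T_{\pp^r}) = 0$.
For our curves this group surjects onto $H^1(\oo_D(1))$, which has dimension $s$, so the criterion usually fails.
Our main observation (Proposition~\ref{core}) is that, if $H^1(\oo_C(1)(-\Gamma)) = 0$, one can
smooth the curve and then remove all of this cohomology by a single modification of the bundle along $D$.
When $\rho''$ is small, $C$ degenerates to a curve with this vanishing together with a chain of rational normal curves.
When $n \leq s + r + 2$, we reduce to $\rho'' = 0$ by breaking lines off $D$ and sliding them onto $C$.

Several of the tools are borrowed. The method of specializing to a smooth point of the Kontsevich space and regrouping
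the components is that of \cite{rbn, rbn2}, and a line is moved from $D$ to $C$, in a different way, in Section~2 of \cite{rbn2}.
Attaching secant rational curves is a standard device \cite{sernesi, be}; for the regrouping in Lemma~\ref{attach}(d),
compare Lemma~2.7 of \cite{clv}. Lemma~\ref{smooth} is a version of a smoothing result of Hartshorne and Hirschowitz \cite{hh}.
Bundles are modified along a component of a special fiber in, for example, \cite{cz, ran, cjl}.

In Section~\ref{sec:implies} we deduce Theorem~\ref{main} from Theorem~\ref{strong}.
Section~\ref{sec:secant} recalls the classical results we use and treats secant curves.
Section~\ref{sec:core} contains the modification argument, and Section~\ref{sec:proof} the two degenerations.

\paragraph{Note:} The ground field is algebraically closed of characteristic zero.
We often name a stable map by its source, and write $T|_X$ for the pullback of $T = T_{\pp^r}$ to $X$.
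For $X$ smooth, $N_X$ is the cokernel of $T_X \to T|_X$.

\section{Theorem~\ref{strong} implies Theorem~\ref{main} \label{sec:implies}}

For $r = 1$, the inequality \eqref{e} reads $-g' - n - 8 \geq 0$, which is impossible. So $r \geq 2$.

The left side of \eqref{g} is $\rho''$, and that of \eqref{k} is $n - 2 - (g'' - d'' + r - 1)$.
Hence \eqref{h} and \eqref{k} give $n > s$.
Replacing $n$ by $n - 1$ preserves \eqref{e}, \eqref{f}, \eqref{i}, and \eqref{j}.
It lowers the left sides of \eqref{g}, \eqref{h}, and \eqref{k} by $r - 1$, $1$, and $2$ respectively.
As $n$ is minimal, we conclude that
\[\rho'' \leq r - 2, \quad \text{or} \quad n = 1, \quad \text{or} \quad n \leq s + 3.\]
In each case Theorem~\ref{strong} applies.

\begin{rem}
The variant of Theorem~\ref{main} in \cite{rbn2} alters the constant terms of \eqref{e}, \eqref{f}, and \eqref{j},
and replaces \eqref{g} by $\rho'' \geq 1$. It follows in the same way, the first alternative becoming $\rho'' \leq r - 1$.
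\end{rem}

\section{Deformations and Secant Curves \label{sec:secant}}

We use the following classical results.

\paragraph{Brill--Noether theory \cite{gh, gie, fl, eh1, eh2, acgh}:}
Besides the existence and uniqueness of the component of BN-curves, we need that its general member $X$ satisfies
\[H^1(T|_X) = 0 \quad \text{and} \quad h^1(\oo_X(1)) = \max(0, g - d + r),\]
and is birational onto its image if $r \geq 2$.
Conversely, a nondegenerate stable map with $H^1(T|_X) = 0$ extends over every deformation of $X$, and so is a BN-curve.

\paragraph{Uniform position \cite[Chapter~III, \S1]{acgh}:}
The monodromy group of the hyperplane section of an integral curve is the full symmetric group.
An isolated point of the preimage of $H$ persists when a curve is deformed, so it follows that $\cC$ is irreducible.
The space $\cD$ is irreducible too, as its marked points are unconstrained.

\paragraph{Rational normal curves:}
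Any $r + 3$ points of $\pp^r$ in linear general position lie on a unique rational normal curve $Q$ (of degree $r$).
We have $T|_Q \simeq \oo_{\pp^1}(r + 1)^{r}$ and $N_Q \simeq \oo_{\pp^1}(r + 2)^{r - 1}$.
For a line, these bundles are $\oo_{\pp^1}(2) \oplus \oo_{\pp^1}(1)^{r - 1}$ and $\oo_{\pp^1}(1)^{r - 1}$.

\paragraph{Deformations of stable maps (see \cite[\S2]{ghs}):}
The first-order deformations of $X$ over which a stable map $f \colon X \to \pp^r$ extends form the kernel of the natural map
$\operatorname{Ext}^1(\Omega_X, \oo_X) \to H^1(T|_X)$. The cokernel is an obstruction space for $f$.
The Serre dual of this map is
\[df \colon H^0(f^* \Omega_{\pp^r} \otimes \omega_X) \to H^0(\Omega_X \otimes \omega_X).\]
We call $f$ \emph{unobstructed} if $df$ is injective, as happens when $H^1(T|_X) = 0$.
An unobstructed map is a smooth point of the stack of stable maps, hence interior. Therefore:
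\begin{equation} \label{principle}
\text{\emph{An irreducible family containing an unobstructed BN-curve consists of BN-curves.}}
\end{equation}
To test for unobstructedness, let $\xi \in H^0(f^* \Omega_{\pp^r} \otimes \omega_X)$, and let $Z$ be a smooth component of $X$
meeting the rest of $X$ in $\Delta$. If $df(\xi)$ is torsion, then $\xi|_Z$ lies in
$\operatorname{Hom}(N_Z, \omega_Z(\Delta)) = H^1(N_Z(-\Delta))^\vee$. Thus
\begin{equation} \label{test}
\text{$df(\xi)$ torsion and $H^1(N_Z(-\Delta)) = 0$} \quad \Longrightarrow \quad \xi|_Z = 0.
\end{equation}

\medskip

The next lemma is the standard way to reach all components of $\cC_\Gamma$ or $\cD_\Gamma$ with one degeneration.

\begin{lm} \label{galois}
Let $V$ be $\cC$ or $\cD$, and let $A \subset V$ be a constructible subset dominating $H^n$.
Then for general $\Gamma$, every component of $V_\Gamma$ meets $A$.
\end{lm}
\begin{proof}
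It suffices to treat the geometric generic fiber. Some component of it meets $A$.
Since $V$ is irreducible, the absolute Galois group of the function field of $H^n$ permutes the components transitively,
and this action preserves $A$.
\end{proof}

Let $Y \to \pp^r$ be a stable map, with $r \geq 1$. To \emph{attach $Q$ to $Y$ at $k$ points} is to glue $k \geq 1$
distinct points of $Q$ to smooth points of $Y$ with the same images.
Here $Q$ is always a line with $k \leq 2$, or a rational normal curve with $k \leq r + 3$.
This operation lowers the Brill--Noether number by $r$ if $k = r + 3$, and does not lower it otherwise.

\begin{lm} \label{attach}
Let $X$ be obtained by attaching $Q$ to $Y$ at $k$ points.
\begin{enumerate}
\item[(a)] If $Y$ is unobstructed, then so is $X$.
\item[(b)] If $H^1(T|_Y) = 0$ and $k \neq r + 3$, then $H^1(T|_X) = 0$.
\item[(c)] Let $Y$ range over an irreducible family whose general member has smooth source.
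For fixed $k$ and $\deg Q$, the resulting curves $X$ form an irreducible family.
The same holds if several curves are attached to $Y$ at once.
\item[(d)] If $Y$ is a BN-curve and $X$ has nonnegative Brill--Noether number, then $X$ is a BN-curve.
\end{enumerate}
\end{lm}
\begin{proof}
Write $\Delta$ for the $k$ new nodes.

(a) Suppose $df(\xi) = 0$. Since $H^1(N_Q(-\Delta)) = 0$, we have $\xi|_Q = 0$ by \eqref{test}.
So $\xi$ is a section of $\Omega_{\pp^r}|_Y \otimes \omega_Y$ killed by $d(f|_Y)$, and is therefore zero.

(b) Here $H^1(T|_Q(-\Delta)) = 0$, and we use $0 \to T|_Q(-\Delta) \to T|_X \to T|_Y \to 0$.

(c) The curve $Q$ is specified by $k$ smooth points of $Y$ and enough further points of $\pp^r$ to make $2$ (for a line)
or $r + 3$ points in linear general position. The space of these choices, for one curve or several,
is smooth over the base of the family with irreducible general fiber.

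(d) By (c) and \eqref{principle}, it is enough to find one BN-curve $Y$ of the given degree and genus, and one $Q$,
with $H^1(T|_X) = 0$. If $k \neq r + 3$, take $Y$ general and apply (b).

If $k = r + 3$, then $Y$ has Brill--Noether number at least $r$. We take $Y = Y' \cup Q'$ with $Y'$ a general BN-curve, as follows.
If this number exceeds $r$, then $Q'$ is a line attached at one point.
If it equals $r$, then the genus of $Y$ is congruent to $r$ modulo $r + 1$, hence is at least $r$,
and $Q'$ is a rational normal curve attached at $r + 1$ points.
In both cases $Y'$ has nonnegative genus and Brill--Noether number, so it exists, and $Y$ is a BN-curve by (b).
Attach $Q$ at one general point of $Q'$ and $r + 2$ general points of $Y'$.
The same curve $X$ is obtained from $Y'$ by first attaching $Q$ at $r + 2$ points, and then $Q'$ at $2$ or $r + 2$ points respectively.
Now apply (b) twice.
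\end{proof}

\section{Modifying the Restricted Tangent Bundle \label{sec:core}}

A general $(D, \Gamma) \in \cD$ is smooth and spans $H$. Since $h^1(\oo_D(1)) = s$ and the marked points are general on $D$, it satisfies
\begin{equation} \label{goodD}
H^1(T_H|_D) = 0, \quad \text{and} \quad H^1(\oo_D(1)(\Delta)) = 0 \ \text{ for all $\Delta \subseteq \Gamma$ with $\#\Delta \geq s$.}
\end{equation}
In this section, $(D, \Gamma)$ is any pointed curve with these properties and with $\#\Gamma > s$.
We let $C \to \pp^r$ be any map from a smooth connected curve, possibly degenerate, which passes through $\Gamma$ and is transverse to $H$ there.
Write $f \colon X = C \cup_\Gamma D \to \pp^r$ for the glued map, and choose coordinates with $H = \{x_0 = 0\}$.

\begin{lm} \label{smooth}
If $H^1(N_C(-\Gamma)) = 0$, then $f$ is unobstructed. Moreover, $f$ is the special fiber of a one-parameter family
$F \colon \mathcal{X} \to \pp^r$ whose total space and general fiber are smooth.
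\end{lm}
\begin{proof}
At a node $p$ with local equation $uv = 0$, the torsion of $\Omega_X$ is spanned by $v \, du$, and $v^2 \, du = 0$.
Let $\tau_p \in H^0(\Omega_X \otimes \omega_X)$ be a nonzero torsion section supported at $p$.
A first-order deformation of $X$ smooths $p$ exactly when it pairs nontrivially with $\tau_p$.

We claim that if $df(\xi)$ is a multiple of $\tau_p$, then $\xi = 0$.
By \eqref{test}, $\xi$ vanishes on $C$, so it is a section of $\Omega_{\pp^r}|_D \otimes \omega_D$.
Its image in $H^0(\Omega_H|_D \otimes \omega_D) = H^1(T_H|_D)^\vee$ is zero, so it is a section of the conormal part $\omega_D(-1)$.
At a node $q \neq p$, transversality lets us take $u$ to be the pullback of a local equation of $H$; then $v$ is a coordinate on $D$.
Let $\theta$ be a local generator of $\omega_X$ restricting to $dv / v$ on $D$. Near $q$, we have for some function $h$
\[\xi = v \, h(v) \, du \otimes \theta, \quad \text{and so} \quad df(\xi) = h(0) \cdot v \, du \otimes \theta.\]
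Hence $h(0) = 0$. Thus $\xi$ is a section of $\omega_D(-1)(p - \Gamma)$, and it vanishes by \eqref{goodD} and duality.

The claim shows that $f$ is unobstructed, and that no $\tau_p$ is in the image of $df$.
A general first-order deformation of $f$ therefore smooths every node.
Any arc through $f$ with this tangent vector gives the required family.
\end{proof}

\begin{prop} \label{core}
If $H^1(\oo_C(1)(-\Gamma)) = 0$, then $f$ is an unobstructed BN-curve.
\end{prop}
\begin{proof}
By the Euler sequence, $N_C$ is a quotient of $\oo_C(1)^{r + 1}$, so Lemma~\ref{smooth} applies.
On the smooth surface $\mathcal{X}$, consider the vector bundle
\[\cE = \ker\big(F^* T \to N_{H/\pp^r}|_D = \oo_D(1)\big).\]
It agrees with $F^* T$ on the general fiber, which is nondegenerate because $X$ is.
By semicontinuity, it suffices to prove $H^1(\cE|_X) = 0$. We use the exact sequence
\[0 \to \cE|_C(-\Gamma) \to \cE|_X \to \cE|_D \to 0.\]

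Since $\oo_{\mathcal{X}}(-D)|_D \simeq \oo_D(\Gamma)$, the inclusions $\cE(-D) \subset F^* T(-D) \subset \cE$ give
\[0 \to \oo_D(1)(\Gamma) \to \cE|_D \to T_H|_D \to 0.\]
So $H^1(\cE|_D) = 0$ by \eqref{goodD}.

The derivations $\partial / \partial x_1, \ldots, \partial / \partial x_r$ define a map $\oo_{\pp^r}(1)^r \to T$.
It is an isomorphism away from $H$, and along $H$ its image is tangent to $H$. Its pullback therefore factors through $\cE$,
and yields a map $\oo_C(1)(-\Gamma)^r \to \cE|_C(-\Gamma)$ with torsion cokernel. So $H^1(\cE|_C(-\Gamma)) = 0$.
\end{proof}

\section{Proof of Theorem~\ref{strong} \label{sec:proof}}

We may assume that $\cC$ and $\cD$ dominate $H^n$, since otherwise there is nothing to prove.
In particular $g'$, $g''$, $\rho'$, and $\rho''$ are nonnegative, and $n \leq d'$.

At a general point of $\cC$, the differential of $\cC \to H^n$ is the restriction map
$H^0(N_C) \to N_C|_\Gamma \simeq T_H|_\Gamma$. It is surjective by generic smoothness, and $H^1(N_C) = 0$, so
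\begin{equation} \label{goodC}
H^1(N_C(-\Gamma)) = 0.
\end{equation}
By Lemma~\ref{smooth}, $C \cup_\Gamma D$ is therefore interior when $C$, $D$, and $\Gamma$ are general.

Now let $\Gamma$ be general, and fix components $\cC^* \subset \cC_\Gamma$ and $\cD^* \subset \cD_\Gamma$.
By \eqref{principle}, it remains to find one pair in $\cC^* \times \cD^*$ whose union is an unobstructed BN-curve.
The following two cases cover the hypotheses of the theorem.

\paragraph{\boldmath Case 1: Either $\rho'' = 0$, or $\rho'' < r$ and $n \geq s + r + 3$:}
We will degenerate $C$ to a chain
\[C^\circ = C_0 \cup Q_1 \cup \cdots \cup Q_m,\]
in which $C_0$ carries $n_0$ points of $\Gamma$ and satisfies the hypothesis of Proposition~\ref{core}.
Each $Q_i$ will be a rational normal curve carrying $n_i \leq r$ points of $\Gamma$, attached to the preceding curve at $k_i$ points, where
\[n_i + k_i = r + 2 \ \text{ for $i < m$}, \qquad n_m + k_m = r + 2 + \epsilon, \qquad \epsilon \in \{0, 1\}.\]
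For $C^\circ$ to have degree $d'$ and genus $g'$, the degree and genus of $C_0$ must be
\[d_0 = d' - rm \quad \text{and} \quad g_0 = g' - (r + 1) m - \epsilon + (n - n_0).\]

\emph{The choice of numbers.} We choose $m \geq \epsilon$ and $n_0$ so that
\begin{equation} \label{want}
s < n_0 \leq n \leq n_0 + rm, \qquad g_0 \geq 0, \qquad d_0 - g_0 \geq n_0.
\end{equation}

(i) If $n \leq \max(r, d' - g')$, take $\epsilon = 0$, $n_0 = n$, and $m = \max(0, g' - d' + r)$.
Then $g_0$ is $g'$ or $\rho'$, and $d_0 - g_0 = \max(r, d' - g')$, so \eqref{want} holds.

(ii) Otherwise $n > r$, and $w := g' - d' + n \geq 1$.
As $\rho'' = g'' - r(g'' - d'' + r - 1)$ is less than $r$, we have $s = g'' - d'' + r - 1$. Expanding $\rho$ then gives
\begin{equation} \label{identity}
d' - rw = s + 1 + \rho - \rho''.
\end{equation}
Take $\epsilon = 0$ if $\rho \geq \rho''$ and $\epsilon = 1$ if $\rho < \rho''$, and put
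\[m = w - \epsilon \quad \text{and} \quad n_0 = \max(s + 1 + \epsilon, \ n - rm).\]
If $\epsilon = 1$, then $\rho'' \neq 0$, so $d' \geq n \geq s + r + 3$. In that event \eqref{identity} forces $w \geq 2$,
whence $m \geq 1$ and $n - n_0 \geq r$. For either value of $\epsilon$, the first condition in \eqref{want} follows, and $d_0 - g_0 = n_0$.
Finally, $d_0 \geq s + 1 + \epsilon$ by \eqref{identity} and $\rho'' < r$, while $d_0 \geq n - rm$ because $d' \geq n$.
So $g_0 = d_0 - n_0 \geq 0$.

If $m \geq 1$, write $n - n_0 = n_1 + \cdots + n_m$ with $0 \leq n_i \leq r$ and $n_1 = \min(r, n - n_0)$.
Then $k_1 \leq r + 2$, since $n_1 = r$ when $\epsilon = 1$.
In (ii) we also have $n_0 + n_1 = \min(n_0 + r, n) \geq r + 1 + \epsilon$, so $k_1 \leq n_0 + 1$. Thus in both (i) and (ii),
\begin{equation} \label{first}
d_0 - g_0 \geq \min(r, k_1 - 1).
\end{equation}

\emph{The construction.} Take $d_0$ general points on a smooth curve $C_0$ of genus $g_0$, and let $\Gamma_0$ consist of $n_0$ of them.
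Let $L$ be the line bundle defined by the $d_0$ points, and $x_0$ the section vanishing on them.
As $d_0 - n_0 \geq g_0$, we have $H^1(L(-\Gamma_0)) = 0$, so sections of $L$ take arbitrary values on $\Gamma_0$.
By symmetry, none of the $d_0$ points is a base point. For general sections $x_1, \ldots, x_r$ of $L$, we thus obtain a map
\[[x_0 : \cdots : x_r] \colon C_0 \to \pp^r\]
of degree $d_0$, transverse to $H$, which sends $\Gamma_0$ to $n_0$ general points of $H$.
Its image spans a linear space of dimension $\min(r, d_0 - g_0)$, and $H^1(T|_{C_0}) = 0$ by the Euler sequence.

For $i = 1, \ldots, m$ in turn, take $k_i$ general points of the preceding curve in the chain.
They lie off $H$ and are in linear general position (by \eqref{first} when $i = 1$).
Add $n_i$ general points of $H$, one at a time. Linear general position is preserved, because at each step fewer than $r$
of the earlier points lie in $H$, so no subset of them spans $H$. Let $Q_i$ be a rational normal curve through these $k_i + n_i \leq r + 3$ points.

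The chain $C^\circ$ is a BN-curve. Indeed, if $m = 0$ we are in (i), so $C_0$ is nondegenerate.
If $m \geq 1$, then $C_0 \cup Q_1$ is nondegenerate, and so is a BN-curve by Lemma~\ref{attach}(b).
Lemma~\ref{attach}(d) applies to the remaining $Q_i$, since only the last can lower the Brill--Noether number,
and its final value is $\rho' \geq 0$.

\emph{The conclusion.} These chains form a subset of $\cC$ which dominates $H^n$.
By Lemma~\ref{galois}, $\cC^*$ contains such a chain $C^\circ$, and $\cD^*$ contains a smooth nondegenerate curve $D$ satisfying \eqref{goodD}.
Regroup their union as
\[C^\circ \cup_\Gamma D = (C_0 \cup_{\Gamma_0} D) \cup Q_1 \cup \cdots \cup Q_m.\]
Since $n_0 > s$, the curve in parentheses is an unobstructed BN-curve by Proposition~\ref{core}.
Each $Q_i$ is now attached at $r + 2$ points, except that $Q_m$ is attached at $r + 2 + \epsilon$ points.
As $\rho \geq 0$, Lemma~\ref{attach}(a) and (d) show that $C^\circ \cup_\Gamma D$ is an unobstructed BN-curve.

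\paragraph{\boldmath Case 2: $n \leq s + r + 2$:}
Consider BN-curves $D_0 \to H$ of degree $(r - 1)(s + 1)$ and genus $rs$.
They have Brill--Noether number $0$, and the same invariant $s$ as $D$.
They can also pass through $s + r + 2 \geq n$ general points of $H$.
To see this, take a rational normal curve of $H$ through $r + 2$ of the points. Attach to it $s$ further rational normal curves of $H$,
each at $r + 1$ points and each through one of the remaining points, and apply Lemma~\ref{attach}(d) in $H$.

To any such $D_0$, attach $g'' - rs$ lines of $H$ at two points each, and $s - (g'' - d'' + r - 1)$ lines of $H$ at one point each.
Both numbers are nonnegative, the first being $g''$ or $\rho''$. The result $D_0^+$ is a BN-curve in $H$ of degree $d''$ and genus $g''$.
By Lemma~\ref{galois}, $\cD^*$ therefore contains a curve $D_0^+$ in which $D_0$ is smooth and nondegenerate,
carries all of $\Gamma$, and satisfies \eqref{goodD}.

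Let $C \in \cC^*$ be general. By \eqref{goodC} and Lemma~\ref{smooth}, the curve $Y = C \cup_\Gamma D_0$ is unobstructed,
and belongs to an irreducible family whose general member has smooth source.
Attach the same numbers of lines of the two kinds to $C$ instead, at general points, to get a BN-curve $C^+$. Then
\[C \cup_\Gamma D_0^+ \quad \text{and} \quad C^+ \cup_\Gamma D_0\]
both arise by attaching these lines to $Y$. By Lemma~\ref{attach}(a) and (c), they are unobstructed and lie in one irreducible family.
The second has the given values of $\rho$, $n$, and $s$, and its component in $H$ has Brill--Noether number $0$; so it is a BN-curve by Case~1.
By \eqref{principle}, the first is a BN-curve as well. This completes the proof. \qed

\end{document}
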